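\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\kbp}{\mathcal{K}^b(\operatorname{proj}\Lambda)}
\newcommand{\zainf}{\mathbb{Z}A_{\infty}}
\newcommand{\zainfinf}{\mathbb{Z}A_{\infty}^{\infty}}
\newcommand{\zdinf}{\mathbb{Z}D_{\infty}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\md}{mod}

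\begin{document}
\title[AR-components for a skew-gentle algebra]{The Auslander-Reiten components of $\kbp$ for a skew-gentle algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Auslander-Reiten components of $\kbp$, where $\Lambda$ is a skew-gentle algebra over an arbitrary field. Apart from explicit cases of Dynkin and Euclidean type, they are tubes or of type $\zainf$, $\zainfinf$ or $\zdinf$. We parametrize them by walks in a ribbon graph and describe how the shift permutes them.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a finite dimensional algebra over a field $k$, and let $\kbp$ be the homotopy category of bounded complexes of finitely generated projective modules. Happel showed that this category has almost split triangles when $\Lambda$ is Gorenstein \cite{Hap}. Its Auslander-Reiten (AR) quiver is then a derived invariant of $\Lambda$, but one that is seldom known in full.

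For gentle algebras, the indecomposable complexes were found by Bekkert and Merklen \cite{BM}, and the almost split triangles by Bobi\'nski \cite{Bob}. In 2013, Arnesen and Grimeland used these results to list all AR-components for the cluster-tilted algebras of type $\widetilde A$ \cite{AG}. For a general gentle algebra, the components with a string complex on the edge are governed by the invariant of Avella-Alaminos and Geiss \cite{AAG}; see Guo and Zhang \cite{GZ}. Opper, Plamondon and Schroll showed that the AR-translate moves the endpoints of a curve along the boundary of a surface \cite{OPS}. The components of any gentle algebra can be read off from these papers.

The skew-gentle algebras were introduced by Geiss and de la Pe\~na \cite{GP}, in a paper on the AR-components of module categories of clannish algebras. They include the gentle algebras, path algebras of types $D$ and $\widetilde D$, and many cluster-tilted algebras of these types. Their indecomposable complexes were classified in \cite{BMM,BD}, and described by curves in \cite{LSV,Am,QZZ}; the last paper also computes morphisms between certain complexes. As far as we know, the AR-components of $\kbp$ have not been classified. In characteristic different from two, a skew-gentle algebra is Morita equivalent to a skew group algebra of a gentle algebra \cite{GP}. This is the basis of \cite{Am}, but it is not available in characteristic two.

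In this paper, we classify the AR-components of $\kbp$ for every skew-gentle algebra over every field. The theorem of \cite{AG} is a special case. What is new is the non-gentle case, where almost split triangles can have more than two middle terms, and where components of type $\zdinf$ and tubes of rank two consisting of band complexes appear.

The proof uses neither a covering algebra nor the repetitive algebra. We embed $\Lambda$ into a semisimple algebra so that the quotient is a twist of the dual bimodule $D\Lambda$, and combine this with a functorial form of the classification of the indecomposables. The reduction behind the latter is a variant of known ones for clans and bunches of semichains \cite{CB,Bon,Deng} and for nets \cite{HKK}. We prove it here, because we need it for morphisms as well as objects. The idea of finding irreducible maps between strings which are neighbours in a total order goes back to the theory of string algebras \cite{BR}.

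Section \ref{sec:main} contains the statement of the classification, and Section \ref{sec:back} the homological background. Strings and bands are treated in Section \ref{sec:words}. The middle terms of the almost split triangles for string complexes are computed in Section \ref{sec:ast}, and the components are assembled in Section \ref{sec:class}. Examples follow in Section \ref{sec:ex}. The appendix supplies the linear algebra.

\section{Main results}\label{sec:main}

We first describe the algebras, and then the combinatorial objects which index the components.

Let $\Gamma$ consist of a finite set $\Gamma_0$ of \emph{vertices}, a non-empty finite totally ordered set $\cH_i$ of \emph{half-edges} at each vertex $i$, and an involution $h\mapsto\bar h$ of the disjoint union $\cH$ of the $\cH_i$. We call $h$ \emph{special} if $\bar h=h$. Otherwise $h$ is \emph{ordinary}, and $\{h,\bar h\}$ is an \emph{edge}. We assume that this graph is connected. Put $V_h=k^2$ if $h$ is special and $V_h=k$ if not, and let
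\[
V_i=\bigoplus_{h\in\cH_i}V_h,\qquad V_{\le h}=\bigoplus_{g\le h}V_g\subseteq V_i,\qquad M=\prod_{i\in\Gamma_0}\End_k(V_i).
\]
Let $\Lambda$ be the algebra of all $a\in M$ which preserve every $V_{\le h}$, and whose diagonal blocks $a_h$ satisfy the following: $a_h=a_{\bar h}$ if $h$ is ordinary, and $a_h$ is a diagonal matrix if $h$ is special.

We assume that $\Lambda$ is not semisimple, that is, some $\cH_i$ has at least two elements. The algebras so obtained are the basic connected non-semisimple \emph{skew-gentle} algebras; see \cite[Section 2]{BD} and \cite[Section 1.2]{QZZ} for the translation to quivers with relations. Let $s$ be the number of special half-edges, so that the gentle algebras are those with $s=0$. Let
\[
b=(\text{number of edges})-|\Gamma_0|+1 .
\]
The number of simple modules is $n_\Lambda=(\text{number of edges})+2s$.

A \emph{walk} is a sequence $c=h_1\cdots h_l$ of half-edges such that $h_{j+1}$ lies at the same vertex as $\bar h_j$ and is different from it. It runs from the vertex of $h_1$ to the vertex of $\bar h_l$, and has length $l(c)=l$ and inverse $\bar c=\bar h_l\cdots\bar h_1$. There is a trivial walk at each vertex. The product $c\cdot c'$ is formed by concatenating and cancelling all pairs $h\bar h$. The turn from $h_j$ to $h_{j+1}$ is a \emph{descent} if $h_{j+1}<\bar h_j$, and an \emph{ascent} otherwise. The \emph{degree} of a walk is the number of descents minus the number of ascents.

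The \emph{boundary walk} $a_i$ starts with the least element of $\cH_i$. After $h_j$ it continues with the successor of $\bar h_j$, and it stops when $\bar h_j$ is greatest at its vertex. It is finite, since this rule is injective and never returns a least element. Let $\theta i$ be its last vertex. The rule can be reversed, so $\theta$ is a permutation of $\Gamma_0$. We use the following three notions.
\begin{itemize}
\item A \emph{boundary cycle} is an orbit $B$ of $\theta$. We put
\[m_B=|B|,\qquad d_B=\sum_{i\in B}(2-l(a_i)).\]
\item Consider the equivalence relation on walks generated by $c\sim\bar c$ and $c\sim c\cdot a_j$, where $j$ is the last vertex of $c$. An \emph{arc} is a class containing no trivial walk. It is \emph{symmetric} if it contains a walk with $c=\bar c$.
\item A \emph{band} is a two-sided infinite periodic walk with equally many ascents and descents in a period, taken up to renumbering and inversion. It is \emph{symmetric} if it equals its inverse up to renumbering.
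\end{itemize}
By a \emph{family} of components we mean the shifts $\cC[n]$, $n\in\Z$, of one component $\cC$, when these are pairwise distinct. We write $\tau$ for the AR-translate, and read $D_3$ as $A_3$ and $\widetilde D_3$ as $\widetilde A_{2,2}$.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a skew-gentle algebra as above, over any field $k$. If $2b+s\le1$, then the AR-quiver of $\kbp$ is $\Z A_{n_\Lambda}$ for $s=0$ and $\Z D_{n_\Lambda}$ for $s=1$. If $2b+s\ge2$, then its components are the following, each listed once.
\begin{enumerate}[(i)]
\item For each asymmetric band, one family of tubes of rank one for every monic irreducible polynomial in $k[z]$ other than $z$.
\item For each symmetric band, two families of tubes of rank two, and one family of tubes of rank one for every monic irreducible polynomial other than $z$ and $z-1$.
\item For each boundary cycle $B$ with $d_B=0$, one family of tubes of rank $m_B$. For each boundary cycle $B$ with $d_B\ne0$, exactly $|d_B|$ components of type $\zainf$, whose objects satisfy $\tau^{m_B}X\cong X[-d_B]$.
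\item If $2b+s\ge3$: one family of type $\zainfinf$ for each asymmetric arc, and one family of type $\zdinf$ for each symmetric arc.
\item If $(b,s)=(0,2)$: one family of type $\Z\widetilde D_{n_\Lambda-1}$.
\item If $(b,s)=(1,0)$ and there are two boundary cycles $B$ and $B'$: one family of type $\Z\widetilde A_{m_B,m_{B'}}$ if $d_B=0$, and exactly $|d_B|$ components of type $\zainfinf$ otherwise.
\end{enumerate}
In (iii) and (vi), the $|d_B|$ components are permuted cyclically by the shift.
\end{theorem}

\begin{exmp}\label{ex:main}
Let $\Gamma$ have three vertices, with half-edges
\[
\{h_4<h_1<\bar h_3\},\qquad \{h_5<h_2<\bar h_1\},\qquad \{h_3<\bar h_2\},
\]
where $h_4$ and $h_5$ are special. Then $\Lambda$ is given by the quiver
\[
\xymatrix@R=6pt{
4^+&&3\ar[dl]&&5^+\\
&1\ar[ul]\ar[dl]\ar[rr]&&2\ar[ul]\ar[ur]\ar[dr]&\\
4^-&&&&5^-}
\]
with the three paths of length two in the triangle as relations. It is cluster-tilted of type $\widetilde D_6$, as one sees by mutating at $3$. Here $b=1$ and $s=2$. The boundary walks are $h_4h_1$, $h_5h_2$ and $h_3$, and they form one boundary cycle with $m_B=3$ and $d_B=1$. So there is exactly one $\zainf$-component, and $\tau^3=[-1]$ on it. In Section \ref{sec:ex} we will see that tubes of ranks one and two, $\zainfinf$ and $\zdinf$ all occur as well.
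\end{exmp}

\section{Background}\label{sec:back}

We work with right modules and write $\T=\kbp$ and $D=\Hom_k(-,k)$. This section describes the objects of $\T$ as filtered complexes, and collects what we need about Serre duality and translation quivers.

\subsection{Complexes and flags}\label{sub:flags}
A \emph{flag} on a finite dimensional space $U$, indexed by a finite totally ordered set, is an increasing family of subspaces $F_p$ whose last member is $U$. We write $F_{<p}$ for the member preceding $F_p$, or $0$ if there is none, and $\gr_pU=F_p/F_{<p}$.

Consider families of spaces $(P_i)_{i\in\Gamma_0}$, where $P_i$ has a flag $(P_{\le h})_{h\in\cH_i}$ with graded pieces $P_h$, together with mutually inverse isomorphisms $P_h\cong P_{\bar h}$ for ordinary $h$ and an idempotent endomorphism of $P_h$ for special $h$. The family $V=(V_i)$ has endomorphism algebra $\Lambda$. By splitting the flags, one sees that every family is a summand of a power of $V$. Hence $P\mapsto(P\otimes_\Lambda V_i)_i$ is an equivalence from $\operatorname{proj}\Lambda$ to the category of these families. The radical morphisms are those which vanish on all $P_h$.

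We represent each object of $\T$ by a minimal complex $Z$. It is thus a family of filtered complexes $Z_i=Z\otimes_\Lambda V_i$ satisfying $dZ_{\le h}\subseteq Z_{<h}$, with the above structure on the graded pieces $Z^n_h$. For $t=(i,n)\in\Gamma_0\times\Z$, put
\[
H_t(Z)=H^n(Z_i),\qquad e(Z)=\sum_t\dim H_t(Z),\qquad \ell(Z)=\sum_{h,n}\dim Z_h^n .
\]
If $X\to Y\to Z\to X[1]$ is a triangle, then $e(Y)\le e(X)+e(Z)$ and $\ell(Y)\le\ell(X)+\ell(Z)$.

\subsection{Serre duality}
If $\Lambda$ is Gorenstein, that is, if $D\Lambda$ has finite projective dimension on both sides, then $\nu=-\otimes^{\mathbf L}_\Lambda D\Lambda$ is an autoequivalence of $\T$ with $D\Hom(X,Y)\cong\Hom(Y,\nu X)$, and $\T$ has almost split triangles with $\tau=\nu[-1]$; see \cite{Hap,RV}. Part (a) below is known \cite{GR,Ch}, but comes out of the proof of the other parts.

\begin{proposition}\label{prop:serre}\
\begin{enumerate}[(a)]
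\item $\Lambda$ is Gorenstein.
\item For each $t\in\Gamma_0\times\Z$ there is an indecomposable object $T_t$ of $\T$ with $H_t\cong\Hom(T_t,-)\cong D\Hom(-,\nu T_t)$.
\item If $e(Z)=0$, then $\ell(\tau Z)=\ell(Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e_h\in\Lambda$ be the projection onto $V_h+V_{\bar h}$. Evaluation at $1\in V_h$, or at $(1,1)\in V_h$ if $h$ is special, gives an exact sequence of left modules
\[
0\to V_{<\bar h}\to\Lambda e_h\to V_{\le h}\to0 .
\]
Start with the greatest $h\in\cH_i$ and splice these sequences. This follows the inverse of a boundary walk, so it gives a finite projective resolution $P^\bullet$ of $V_i$. Then $T_{(i,n)}=\Hom_\Lambda(P^\bullet,\Lambda)[-n]$ represents $H_{(i,n)}$.

The module $V_i$ is indecomposable, and hence so is $T_{(i,n)}$. Indeed, if $|\cH_i|=1$, then its half-edge is ordinary by our assumptions, and $V_i$ is simple. If $|\cH_i|\ge2$ and $h$ is least, then $0\neq V_h\ne V_i$, and every submodule contains $V_h$ or is contained in it.

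Let $J\in M$ be block diagonal, with $J_h=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for special $h$, and with entries $1$ and $-1$ on the two halves of each edge. Then $J^2=1$, the map $\sigma(a)=JaJ$ is an automorphism of $\Lambda$, and $\tr(Ja)=0$ for $a\in\Lambda$. The non-degenerate form $\langle m,m'\rangle=\tr(Jmm')$ on $M$ therefore vanishes on $\Lambda\times\Lambda$. Moreover, $\dim M=2\dim\Lambda$, and $\langle xmy,a\rangle=\langle m,ya\sigma(x)\rangle$ for $x,y,a\in\Lambda$. So $m\mapsto\langle m,-\rangle$ gives an exact sequence of bimodules
\begin{equation}\label{eq:bimod}
0\to\Lambda\to M\to{}_\sigma D\Lambda\to0 .
\end{equation}
As a left module, $M$ is a direct sum of modules $V_i$, so it has finite projective dimension. The same holds on the right, since reversing the orders on the $\cH_i$ gives $\Lambda^{\mathrm{op}}$. Now (a) follows from \eqref{eq:bimod}, and Serre duality completes (b).

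If $e(Z)=0$, then $Z\otimes_\Lambda M$ is acyclic. Tensoring $Z$ with \eqref{eq:bimod} shows that $\tau Z$ is the twist of $Z$ by $\sigma$. This twist does not change $\ell$.
\end{proof}

\subsection{Translation quivers}
The next lemma allows us to recognize a component from its arrows alone.

\begin{lemma}\label{lem:twins}
Let $(\cC,\tau_0)$ be a tube, or $\Z\Delta$ for a connected locally finite acyclic quiver $\Delta$ with at least one arrow. If $\tau$ also makes $\cC$ a stable translation quiver, then $(\cC,\tau)\cong(\cC,\tau_0)$.
\end{lemma}

\begin{proof}
Call two vertices \emph{twins} if they receive equally many arrows from each vertex. Because of $\tau_0$, it is equivalent that they send equally many arrows to each vertex. So $\tau x$ and $\tau_0x$ are always twins, and every permutation preserving the twin classes is an automorphism of the quiver.

A tube has no distinct twins, so $\tau=\tau_0$ in that case. In $\Z\Delta$, the group generated by $\tau_0$ acts freely on the twin classes, since each vertex has a finite non-empty set of direct predecessors. Choose one class $K$ in each orbit, and define $\phi=\tau^n\tau_0^{-n}$ on $\tau_0^nK$. Then $\phi$ is an automorphism with $\phi\tau_0=\tau\phi$.
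\end{proof}

\section{Strings and bands}\label{sec:words}

Here we attach to a complex $Z$ a vector space $U_u(Z)$ for every word $u$, functorially in $Z$, and deduce the classification of the indecomposables. An \emph{epivalence} is a full and dense linear functor between Krull-Schmidt categories which sends no non-zero object to zero. Such a functor reflects isomorphisms, and is bijective on isomorphism classes of indecomposables.

\subsection{Words}
The \emph{letters} are the pairs $(h,n)\in\cH\times\Z$ and the \emph{end letters} $t=(i,n)\in\Gamma_0\times\Z$. We call $n$ the degree of the letter, and put $\overline{(h,n)}=(\bar h,n)$ and $\bar t=t$. Each letter $x$ has a totally ordered set $N(x)$ of \emph{neighbours}. The neighbours of $(i,n)$ are the $(g,n)$ with $g\in\cH_i$, ordered by $g$. For $h\in\cH_i$, the neighbours of $(h,n)$ are
\[
\{(g,n-1): g>h\}\ <\ (i,n)\ <\ \{(g,n+1):g<h\},
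\]
where $g\in\cH_i$ and each of the two sets is ordered by $g$. Then $y\in N(x)$ if and only if $x\in N(y)$, and $x\notin N(x)$.

A \emph{word} is a sequence $u=x_1\cdots x_r$ with $x_{j+1}\in N(\bar x_j)$. Its length is $|u|=r$ and its inverse is $\bar u=\bar x_r\cdots\bar x_1$. Let $R(u)=N(\bar x_r)$ be the set of letters which can follow $u$. A word is \emph{symmetric} if $u=\bar u$. It then has odd length, since $x\bar x$ is not a word.

A \emph{string} is a word $tx_1\cdots x_lt'$, with $l\ge1$, whose only end letters are $t$ and $t'$. It is determined by $t=(i,n)$ and by a non-trivial walk $c$ starting at $i$. Its last letter is $(j,n+\deg c)$, where $j$ is the last vertex of $c$. A string is symmetric if and only if its walk is.

\subsection{Systems}
A \emph{pairing} on a family of spaces $(W_u)_{|u|=r}$ consists of mutually inverse isomorphisms $W_u\cong W_{\bar u}$ for $u\ne\bar u$, and of idempotents $\epsilon_u\in\End(W_u)$ for $u=\bar u$. A \emph{system of level $r$} consists of
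\begin{itemize}
\item finite dimensional spaces $(U_u)_{|u|=r}$, almost all zero, with a pairing;
\item a flag indexed by $R(u)$ on each $U_u$;
\item a pairing on the spaces $U_{uy}:=\gr_yU_u$, which are indexed by the words of length $r+1$.
\end{itemize}
Morphisms are families of linear maps respecting all this structure. Let $\cS_r$ be the resulting category, and let $\cS_1^\circ\subseteq\cS_1$ be the full subcategory where $\epsilon_t=1$ for all end letters $t$.

\begin{proposition}\label{prop:red}
There are epivalences $\T\to\cS_1^\circ$ and $\cS_r\to\cS_{r+1}$ with the following properties.
\begin{enumerate}[(a)]
\item The image of $Z\in\T$ has $U_{(h,n)}\cong Z^n_h$ and $U_t=H_t(Z)$.
\item The spaces of the image of $U\in\cS_r$ are the $U_{uy}$, with their given pairing.
\item If $u\ne\bar u$, then $U_{xu}\cong\gr_{\bar x}U_{\bar u}$ is a subquotient of $U_{\bar u}\cong U_u$, and its flag is induced from that of $U_u$.
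\item If $u=\bar u$, then $\epsilon_u=1$ if and only if $U_{\bar yuy'}=0$ for all $y\ne y'$ and $\epsilon_{\bar yuy}=1$ for all $y$.
\item If the flags on $U_u$ and $U_{\bar u}$ each have only one non-zero piece, then the only non-zero $U_{xuy}$ is identified with $U_u$, compatibly with the pairings.
\end{enumerate}
\end{proposition}

The proof is given in Appendix \ref{app}. By iteration, an object of $\cS_1$ or of $\T$ has a space $U_u$ for every word $u$, and
\begin{equation}\label{eq:dim}
\dim U_u=\dim U_{\bar u}=\sum_y\dim U_{uy}=\sum_x\dim U_{xu}.
\end{equation}
The complex $Z[-1]$ is isomorphic to $Z$ with all degrees raised by one and the same differential. So $[-1]$ acts by raising the degrees of all letters by one.

\subsection{The indecomposable complexes}
We consider two-sided infinite periodic words $\beta$, up to renumbering and inversion. If $\beta$ is not symmetric, put $A_\beta=k[z,z^{-1}]$. If it is symmetric, then it has two centres of symmetry in each period, both of them letters, and we put
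\[A_\beta=k\langle\epsilon,\epsilon'\rangle/(\epsilon^2-\epsilon,\ \epsilon'^2-\epsilon'),\]
with one generator for each centre. We say that $U\in\cS_1$ is \emph{supported on} a set $\cB$ of periodic words if $U_u=0$ unless $u$ or $\bar u$ occurs in a member of $\cB$. We write $\md A_\beta$ for the category of finite dimensional modules.

\begin{proposition}\label{prop:class}\
\begin{enumerate}[(a)]
\item Every object of $\cS_1$ is supported on a finite set of periodic words.
\item For finite $\cB$, there is an epivalence $\Phi$ from the objects supported on $\cB$ to $\prod_{\beta\in\cB}\md A_\beta$. If $u$ is a sufficiently long subword of $\beta$, then $U_u$ is naturally isomorphic to the space underlying the $\beta$-component of $\Phi U$.
\item The object corresponding to a non-zero $A_\beta$-module lies in $\cS_1^\circ$ if and only if every end letter in $\beta$ is a centre of symmetry whose generator acts as the identity.
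\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $W_r$ be the set of words of length $r$ with $U_u\ne0$. By \eqref{eq:dim}, the numbers $|W_r|$ are non-decreasing and bounded, so they are constant for large $r$. Then each word in $W_r$ has exactly one extension in $W_{r+1}$ on either side. Extending on the right and dropping the first letter is a permutation of $W_r$, and its cycles give the required periodic words.

(b) Take $r$ odd, and so large that a subword of length $r$ of a member of $\cB$, or of its inverse, determines that periodic word and its own position modulo the period. Being supported on $\cB$ can then be tested on words of lengths $r$ and $r+1$. In such a system of level $r$, each flag has at most one non-zero piece. The pairing in length $r+1$ thus amounts to isomorphisms $U_{xv}\cong U_{vy}$ between consecutive subwords.

Identify $U_u$ with $U_{\bar u}$ for $u\neq\bar u$. An asymmetric $\beta$ then contributes a cycle of isomorphisms. A symmetric $\beta$ contributes a line of isomorphisms with an idempotent at each end. So these systems form a category equivalent to $\prod_\beta\md A_\beta$, and we compose with $\cS_1\to\cS_r$. By Proposition \ref{prop:red}(e), the result does not depend on $r$.

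(c) Apply Proposition \ref{prop:red}(d) repeatedly. For any odd $r$, it shows that $\epsilon_t=1$ if and only if the words $u$ of length $r$ with middle letter $t$ satisfy $U_u=0$ for $u\ne\bar u$ and $\epsilon_u=1$ for $u=\bar u$.
\end{proof}

So $\T$ has two kinds of indecomposable objects.

\emph{Band complexes.} If $\beta$ contains no end letter, we get an indecomposable $X(\beta,N)$ for each indecomposable $A_\beta$-module $N$. We use the same notation for decomposable $N$. Then $e(X(\beta,N))=0$, and by \eqref{eq:dim}, $\ell(X(\beta,N))$ is $\dim N$ times a positive constant depending only on $\beta$. Forgetting degrees turns $\beta$ into a band, which is symmetric if and only if $\beta$ is. The shift acts freely and transitively on the words $\beta$ lying over a given band.

\emph{String complexes.} Otherwise $\beta$ is obtained from a string $w$, unique up to inversion, by repeated reflection in the end letters. If $w\ne\bar w$, both generators of $A_\beta$ must act as $1$, and we get one indecomposable $X_w$. If $w=\bar w$, the second centre is the middle letter of $w$. Its generator may act as $0$ or $1$, so we get two indecomposables, and we let $X_w$ be their direct sum. In both cases $X_w=X_{\bar w}$, and the $A_\beta$-module of an indecomposable summand has dimension one.

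\subsection{The filtration by strings}
No string is an initial part of another. The strings with first letter $t$ are therefore totally ordered lexicographically. Refine the flag on $U_t=H_t(Z)$ successively by the flags on its subquotients $U_{tx_1}$, $U_{tx_1x_2}$, and so on. For each word $u$ starting with $t$, this gives subfunctors $F_{<u}\subseteq F_u$ of $H_t$ with $F_u/F_{<u}=U_u$.

For a given $Z$, every sufficiently long word $u$ starting with $t$ and having $U_u(Z)\ne0$ begins with a string, by periodicity. So the $F_w$, for strings $w$, filter $H_t(Z)$ with factors $U_w(Z)$, and $F_{<w}$ is the sum of the $F_{w'}$ with $w'<w$.

\begin{lemma}\label{lem:layers}
Let $w$ be a string and $Z$ an indecomposable object.
\begin{enumerate}[(a)]
\item $\dim U_w(Z)$ is $1$ if $Z$ is a summand of $X_w$, and $0$ otherwise. In particular $e(X_w)=2$, and if $w=\bar w$, then both summands of $X_w$ have $e=1$.
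\item If $f$ is a morphism between indecomposables and $U_w(f)\ne0$, then $f$ is an isomorphism. So $U_w$ vanishes on all radical morphisms, and string complexes have $\End/\rad=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U_w(Z)\ne0$, then $w$ occurs in the periodic word of $Z$, which must be the one obtained from $w$ by reflection. In it, $w$ has a unique extension of any given length to the right. So $U_w(Z)$ is naturally the one-dimensional space $\Phi Z$. This gives (a), and (b) follows since $\Phi$ reflects isomorphisms.
\end{proof}

\section{Almost split triangles for string complexes}\label{sec:ast}

We show that the irreducible maps between string complexes go from a string to its neighbour in the lexicographic order. Extend $\theta$ to a permutation of the end letters by
\[
\theta(i,n)=(\theta i,\ n+2-l(a_i)).
\]
If $i$ lies in the boundary cycle $B$, then $\theta^{m_B}(i,n)=(i,n+d_B)$.

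\begin{lemma}\label{lem:succ}
The least string starting with $(i,n)$ has walk $a_i$. Let $w$ be a string with walk $c$ and last letter $t'=(j,n')$. If $c=\bar a_j$, then $w$ is the greatest string with its first letter. Otherwise $w$ has an immediate successor $w^+$, with walk $c\cdot a_j$ and last letter $\theta t'$.
\end{lemma}

\begin{proof}
Suppose a walk has arrived at a vertex through the half-edge $f$, that is, its last term is $\bar f$. In increasing order, its options are: the half-edges greater than $f$, stopping, and the half-edges less than $f$. So the least continuation of any non-trivial walk follows the rule defining the boundary walks, and the greatest follows the reverse rule. This gives the first claim.

Write $a_j=g_1\cdots g_l$ and $c=c_0\bar g_q\cdots\bar g_1$ with $q\ge0$ maximal. If $c_0$ is non-trivial, let $f$ be the half-edge through which it arrives. If $q>0$, then $w$ is the greatest continuation of $c_0\bar g_q$. The successor of $w$ is found by taking the next option after $c_0$, followed by the least continuation.
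\begin{itemize}
\item If $q=0$, then $f>g_1$, and the option after stopping is $g_1$. This adds one descent and $l-1$ ascents.
\item If $0<q<l$, then $f$, if present, differs from the adjacent half-edges $\bar g_q<g_{q+1}$. So the option after $\bar g_q$ is $g_{q+1}$, and the two turns are of the same kind. We remove $q-1$ descents and add $l-q-1$ ascents.
\item If $q=l$, then $\bar g_l$ is greatest at its vertex. If $c_0$ is trivial, there is no further option. Otherwise the next option is to stop, which removes one ascent and $l-1$ descents.
\end{itemize}
Whenever there is a successor, its walk is $c_0g_{q+1}\cdots g_l=c\cdot a_j$, and its degree is $\deg c+2-l$.
\end{proof}

Let ${}^+w$ be the inverse of $(\bar w)^+$. If $w$ is a greatest string, we put $X_{w^+}=0$, and similarly for ${}^+w$.

\begin{lemma}\label{lem:edge}
If $w$ is the greatest string starting with $t$, then $w\ne\bar w$ and $X_w\cong T_t$. Moreover, $\tau T_t\cong T_{\theta t}$. Hence $e(\tau Z)=e(Z)$ for all $Z$.
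\end{lemma}

\begin{proof}
A boundary walk has no descents. If it were symmetric, it would be a single special half-edge which is alone at its vertex, and this is excluded.

Since $w$ is greatest, $U_w$ is a quotient of $H_t$. An element of $H_t(X_w)$ with non-zero class in $U_w(X_w)$ corresponds to a map $f\colon T_t\to X_w$ with $U_w(f)\ne0$. By Lemma \ref{lem:layers}, $f$ is an isomorphism.

Dually, let $w'$ be the least string starting with $t=(i,n)$, so that $U_{w'}$ is a subfunctor of $H_t$. A linear form on $H_t(X_{w'})$ which is non-zero on $U_{w'}(X_{w'})$ corresponds to a map $f\colon X_{w'}\to\nu T_t$, and factors through $H_t(f)$. So $U_{w'}(f)\ne0$, and $\nu T_t\cong X_{w'}$.

The inverse of $w'$ is the greatest string starting with $(\theta i,n+1-l(a_i))$. As $T_{(j,n')}[-1]\cong T_{(j,n'+1)}$, we get $\tau T_t\cong T_{\theta t}$. Thus $\tau$ permutes the family $(T_t)$, and so it preserves $e$.
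\end{proof}

\begin{proposition}\label{prop:middle}
Let $w$ be a string, let $X$ be an indecomposable summand of $X_w$, and let $\tau X\to E\to X\to\tau X[1]$ be almost split. Then
\[
E\cong\begin{cases}X_{w^+}\oplus X_{{}^+w}&\text{if }w\ne\bar w,\\ X_{w^+}&\text{if }w=\bar w.\end{cases}
\]
\end{proposition}

\begin{proof}
Call the right hand side $E'$. We first show that $E'$ is a summand of $E$, and then compare the values of $e$.

\emph{Step 1: detecting irreducible maps.} Suppose that $w^+$ exists, and let $Y$ be an indecomposable summand of $X_{w^+}$. By Lemma \ref{lem:layers}(b), a radical morphism sends $F_{w^+}$ into $F_{<w^+}=F_w$, and sends $F_w$ into $F_{<w}$. So a radical morphism $f\colon Y\to X$ induces a map
\[\partial_wf\colon U_{w^+}(Y)\to U_w(X)\]
between one-dimensional spaces, and $\partial_w$ vanishes on $\rad^2(Y,X)$.

\emph{Step 2: $\partial_w\ne0$.} Let $u=tv$ be the longest common initial word of $w$ and $w^+$. Thus $w=uy\cdots$ and $w^+=uy'\cdots$ with $y<y'$, and $v$ contains no end letter. The filtration of $H_t$ by strings induces one on its subquotient $U_u$, and $\partial_wf$ depends only on $U_u(f)$. Choose a linear map
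\[\phi\colon U_u(Y)\to U_u(X)\]
which kills $F_w$, has image in $F_w$, and induces a non-zero map $U_{w^+}(Y)\to U_w(X)$. For the flag of $U_u$ indexed by $R(u)$ we have $F_{<y'}\subseteq F_w\subseteq F_y$. Hence $\phi$ preserves this flag and is zero on its graded pieces.

Extend $u$ to the left, one letter at a time, until it becomes $\bar vtv$. The words before the last one are not symmetric, since their only end letter is not in the middle. For each of them, Proposition \ref{prop:class}(c) shows that every other extension to the left has the zero space. By Proposition \ref{prop:red}(c), we get a natural flag-preserving isomorphism $U_u\cong U_{\bar vtv}$. Also $\epsilon_{\bar vtv}=1$.

Therefore $\phi$ on the word $\bar vtv$, and zero on all other words of that length, is a morphism of systems of level $2|v|+1$. By fullness it comes from a morphism $f\colon Y\to X$. This morphism is zero at the next level, so it is radical, and $\partial_wf\ne0$. Note also that $U_{u'}(f)=0$ whenever $u'=t'v'\ne u$, where $t'$ is an end letter, $v'$ contains no end letter, and $|v'|\ge|v|$. Indeed, $U_{u'}\cong U_{\bar v't'v'}$.

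\emph{Step 3: multiplicities.} The multiplicity of $Y$ in $E$ is the dimension of $\rad(Y,X)/\rad^2(Y,X)$. By Step 2, applied to $w$ and to $\bar w$, every indecomposable summand of $E'$ occurs in $E$.

Suppose that $Y$ occurs twice in $E'$. Then $w\ne\bar w$, and $Y$ is a summand of both $X_{w^+}$ and $X_{(\bar w)^+}$. Let $u'$ be the longest common initial word of $\bar w$ and $(\bar w)^+$. Exchanging $w$ and $\bar w$ if necessary, assume that $|u'|\ge|u|$, and that $w<\bar w$ if $u'=u$. Then the map $f$ of Step 2 has $\partial_{\bar w}f=0$. For $u'\ne u$ this holds because $U_{u'}(f)=0$, and for $u'=u$ because the image of $\phi$ lies in $F_w\subseteq F_{<\bar w}$. Since $\partial_wf\ne0$ and $\partial_{\bar w}\ne0$, the forms $\partial_w$ and $\partial_{\bar w}$ are linearly independent. So $Y$ occurs at least twice in $E$. We conclude that $E\cong E'\oplus E''$ for some $E''$.

\emph{Step 4: $E''=0$.} The map $\Hom(T_t,X)\to\Hom(T_t,\tau X[1])$ has rank one if $T_t\cong X$, and is zero otherwise. By Lemma \ref{lem:edge}, the number $\kappa$ of end letters $t$ with $T_t\cong X$ is the number of greatest strings in $\{w,\bar w\}$. The long exact cohomology sequences give
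\[
e(E)=e(\tau X)+e(X)-2\kappa=2e(X)-2\kappa=e(E').
\]
So $e(E'')=0$. Let $Y$ be an indecomposable summand of $E''$. Then $\tau X$ is a summand of the middle term of the almost split triangle ending in $Y$. Hence $e(\tau X)\le e(\tau Y)+e(Y)=0$, a contradiction.
\end{proof}

In particular, no component contains both string complexes and band complexes.

\section{Classification of the AR-components}\label{sec:class}

We lift strings to the universal cover of $\Gamma$, where Proposition \ref{prop:middle} gives coordinates on each component containing string complexes. These components are identified in Sections \ref{sub:bd} and \ref{sub:arcs}, and those containing band complexes in Section \ref{sub:bands}.

\subsection{The universal cover}
Fix a vertex $i_0$. The vertices of the tree $\widetilde\Gamma$ are the walks starting at $i_0$. If $c$ ends at $j$, the half-edges at $c$ are the pairs $(c,h)$ with $h\in\cH_j$, ordered by $h$, and $\overline{(c,h)}=(c\cdot h,\bar h)$. The group $\pi$ of closed walks at $i_0$ is the free product of a free group of rank $b$ and $s$ groups of order two. It acts freely on the vertices and on the half-edges of $\widetilde\Gamma$, with quotient $\Gamma$. The walks in $\Gamma$ correspond to the $\pi$-orbits of ordered pairs of vertices of $\widetilde\Gamma$.

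The tree is finite exactly when $2b+s\le1$. The group $\pi$ has an infinite cyclic subgroup of finite index exactly when $2b+s=2$. It is then $\Z$ or infinite dihedral.

The boundary walks and $\theta$ lift to $\widetilde\Gamma$, and $\theta$ commutes with $\pi$. We call the $\theta$-orbits in $\widetilde\Gamma$ \emph{boundary lines}. The stabilizer of a boundary line over $B$ is generated by an element which acts on the line as $\theta^{m_B}$. The arcs correspond to the $\pi$-orbits of unordered pairs of distinct boundary lines.

A \emph{face} is an orbit of the permutation of the half-edges of $\widetilde\Gamma$ which sends $h$ to the cyclic successor of $\bar h$. We view it as a path in the tree. The boundary walks along a boundary line concatenate to a face, and distinct lines give distinct faces.

\begin{lemma}\label{lem:tree}\
\begin{enumerate}[(a)]
\item If $2b+s\le1$, there is only one face. Otherwise all faces are infinite.
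\item If $2b+s=2$, then $\widetilde\Gamma$ is a line with finite trees attached. It has two faces, which run along this line in opposite directions.
\item If $2b+s\ge3$, then no non-trivial element of $\pi$ fixes two distinct faces.
\end{enumerate}
\end{lemma}

\begin{proof}
A face which enters a vertex tries the other half-edges there in cyclic order before it leaves the way it came. By induction, a face which enters a branch of the tree comes back if and only if the branch is finite, and it has then used every half-edge of the branch. A finite face always comes back, so it exhausts the tree. This gives (a). In (b) the tree has two ends and a cocompact group action, so it has the stated form, and the same observation gives the faces.

For (c), suppose that $g\ne1$ fixes two faces. It moves each of them along itself, so it has infinite order and translates along an axis in $\widetilde\Gamma$. Each of the two faces runs from one end of the axis to the other. A face uses no half-edge twice, so it crosses each edge of the axis exactly once. Distinct faces share no half-edge, so they do this in opposite directions. Between them, they enter and leave every branch off the axis. These branches are therefore finite, and $\langle g\rangle$ has finite index in $\pi$. Hence $2b+s=2$.
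\end{proof}

\subsection{Coordinates on a component}
Let $w$ be a string with first letter $t$ and last letter $t'$. Lift its walk to a pair $(x,y)$ of vertices, lying on boundary lines $L$ and $L'$. Let $\Omega$ be the set of points of $\Z^2$ which can be reached from $(0,0)$ by unit steps within the set $\{(p,q):\theta^px\ne\theta^qy\}$. For $(p,q)\in\Omega$, let $w(p,q)$ be the string with first letter $\theta^pt$ whose walk lifts to $(\theta^px,\theta^qy)$.

Apply Lemma \ref{lem:succ} at both ends, with induction on the number of steps. It shows that the last letter of $w(p,q)$ is $\theta^qt'$, and that
\[
w(p,q)^+=w(p,q+1),\qquad {}^+w(p,q)=w(p+1,q).
\]
Here the left hand side exists exactly when the point on the right lies in $\Omega$. By Proposition \ref{prop:middle}, the summands of the $X_{w(p,q)}$ make up one component $\cC_w$, with arrows $(p,q+1)\to(p,q)\leftarrow(p+1,q)$.

Two such components are shifts of each other if and only if their walks are equivalent. So the shift orbits of these components correspond to the boundary cycles, for $L=L'$, and to the arcs, for $L\ne L'$.

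It remains to find the repetitions. If two points of $\Omega$ carry the same walk, an element of $\pi$ takes one pair of vertices to the other. It fixes $L$ and $L'$, and induces a translation of $\Omega$ preserving all walks. Likewise, two points carrying inverse walks are related by a map $(p,q)\mapsto(q+a,p+a')$ of $\Omega$ which inverts all walks. Let $G$ be the group of all maps of these two kinds. Those of order two are reflections, and their fixed points are exactly the points with symmetric strings.

For $\gamma\in G$, the string at $\gamma(p,q)$ is obtained from $w(p,q)$ or its inverse by raising all degrees by an integer $\delta(\gamma)$. This integer does not depend on $(p,q)$, because $\theta$ commutes with raising degrees. So $\delta\colon G\to\Z$ is a homomorphism, and we have proved the following.

\begin{lemma}\label{lem:coord}
As a quiver, $\cC_w$ is $\Omega/\ker\delta$ with each vertex on a mirror line doubled. Moreover, $\cC_w[n]=\cC_w$ if and only if $n\in\delta(G)$.
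\end{lemma}

By Lemma \ref{lem:twins}, this also determines $\cC_w$ as a translation quiver in all cases below.

\subsection{The components given by boundary cycles}\label{sub:bd}

\begin{proposition}\label{prop:bd}
If $2b+s\ge2$, each boundary cycle gives the components in Theorem \ref{thm:main}(iii). If $2b+s\le1$, the string complexes form one component, of type $\Z A_{n_\Lambda}$ for $s=0$ and $\Z D_{n_\Lambda}$ for $s=1$.
\end{proposition}

\begin{proof}
Let $L=L'$ lie over $B$, and put $m=m_B$. If $2b+s\ge2$, then $L$ is infinite, so $\Omega$ is a half-plane whose edge is parallel to the diagonal. It is not preserved by any map exchanging the coordinates. So $G$ is generated by the translation $(m,m)$, on which $\delta$ takes the value $d_B$. Lemma \ref{lem:coord} gives the shapes and the numbers. The objects on the edge are of the form $T_t$, and $\tau^mT_t\cong T_t[-d_B]$ by Lemma \ref{lem:edge}. An automorphism of $\zainf$ fixing the edge is trivial, so the same formula holds on the whole component.

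Let $2b+s\le1$. There is one boundary line, with $(s+1)m$ vertices, and after moving the origin we have $\Omega=\{0<q-p<(s+1)m\}$. Each of the $2(m-1)+s$ half-edges of $\Gamma$ occurs once in the boundary walks, so $d_B=2-s$.

If $s=0$, then $G$ is generated by $(p,q)\mapsto(q,p+m)$, whose square is the translation $(m,m)$. So $\delta$ is bijective, and we get one component $\Z A_{m-1}$. If $s=1$, then $G$ is generated by the translation $(m,m)$, with $\delta=1$, and the reflection in the line $q-p=m$. We get one component $\Z D_{m+1}$. In both cases the index equals $n_\Lambda$.
\end{proof}

\subsection{The components given by arcs}\label{sub:arcs}

\begin{proposition}\label{prop:arcs}
The arcs give the components in Theorem \ref{thm:main}(iv)--(vi).
\end{proposition}

\begin{proof}
Now $L\ne L'$, so $\Omega=\Z^2$, and $2b+s\ge2$ by Lemma \ref{lem:tree}(a).

Let $2b+s\ge3$. By Lemma \ref{lem:tree}(c), $G$ contains no non-trivial translation. So $G$ is trivial if the arc is asymmetric, and is generated by one reflection if it is symmetric. In both cases $\delta=0$. We get a family of type $\zainfinf$ or $\zdinf$, respectively.

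Let $(b,s)=(0,2)$. The involutions in $\pi$ exchange the two faces. So both faces are boundary lines, they lie over a single boundary cycle with $m=|\Gamma_0|=n_\Lambda-3$ elements, and there is exactly one arc. The group $G\cong\pi$ is generated by reflections, so $\delta=0$. The faces run in opposite directions, so the translations in $G$ are the multiples of $(m,-m)$. Hence the values of $q-p$ on consecutive mirror lines differ by $m$. The quotient is a strip with $m+1$ rows, and both outer rows are doubled. We get a family of type $\Z\widetilde D_{m+2}$.

Let $(b,s)=(1,0)$. Then $\pi\cong\Z$ fixes both faces. So there is an arc only if there are two boundary cycles $B$ and $B'$, and it is then unique. The group $G$ is generated by the translation $(m_B,-m_{B'})$, on which $\delta$ takes the value $d_B$. If $d_B\ne0$, we get $|d_B|$ copies of $\zainfinf$. If $d_B=0$, we get a family of copies of $\Z^2/G=\Z\widetilde A_{m_B,m_{B'}}$.
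\end{proof}

\subsection{The components containing band complexes}\label{sub:bands}
We first recall the AR-quiver of $\md A_\beta$. For $k[z,z^{-1}]$ it consists of one tube of rank one for each monic irreducible polynomial other than $z$.

In the symmetric case, the element $z=1-(\epsilon-\epsilon')^2$ is central, and $A_\beta$ is spanned over $k[z]$ by $1,\epsilon,\epsilon',\epsilon\epsilon'$. The assignment
\[
\epsilon\mapsto\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
\epsilon'\mapsto\begin{pmatrix}z&z(1-z)\\1&1-z\end{pmatrix}
\quad\text{maps $A_\beta$ onto}\quad
\begin{pmatrix}k[z]&z(1-z)k[z]\\k[z]&k[z]\end{pmatrix}.
\]
The target is free of rank four over $k[z]$, so this is an isomorphism. At a prime other than $z$ and $z-1$, the completion is a full matrix ring over a discrete valuation ring, and gives a tube of rank one. At $z$ and at $z-1$, it is the standard hereditary order with two one-dimensional simple modules, and gives a tube of rank two. In all cases, the two end terms of an almost split sequence have the same dimension.

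\begin{proposition}\label{prop:bands}
Let $\beta$ be a periodic word without end letters, and let $0\to N'\to N''\to N\to0$ be almost split in $\md A_\beta$. Then the almost split triangle ending in $X(\beta,N)$ has middle term $X(\beta,N'')$. Hence the bands give the components in Theorem \ref{thm:main}(i) and (ii).
\end{proposition}

\begin{proof}
Put $X=X(\beta,N)$, and let $g\colon E\to X$ be minimal right almost split. Then $e(E)=0$, so $E$ and $X$ are supported on a finite set $\cB$ of periodic words without end letters. Let $\Phi$ be the epivalence of Proposition \ref{prop:class}(b).

The map $\Phi g$ is not a retraction, since $\Phi$ is full and reflects isomorphisms. Every non-retraction ending in $N$ is, up to isomorphism, the image of a non-retraction ending in $X$, and so it factors through $\Phi g$. Thus $\Phi g$ is right almost split. It follows that $N''$ is a summand of $\Phi E$, and that $X(\beta,N'')$ is a summand of $E$. By Proposition \ref{prop:serre}(c),
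\[
\ell(E)\le\ell(\tau X)+\ell(X)=2\ell(X)=\ell(X(\beta,N'')).
\]
So $E\cong X(\beta,N'')$. The complexes $X(\beta,N)$ therefore form a union of components with the same quiver as $\md A_\beta$, and by Lemma \ref{lem:twins} with the same translation. The shift permutes the words $\beta$ over a given band freely and transitively, so each tube of $\md A_\beta$ gives one family.
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:red} and \ref{prop:class}, every indecomposable is a string complex or a band complex. Propositions \ref{prop:bd} and \ref{prop:arcs} list the components containing the former, and Proposition \ref{prop:bands} those containing the latter. If $2b+s\le1$, then $\widetilde\Gamma$ is finite, so there are no bands.
\end{proof}

\begin{corollary}\label{cor:dinf}
A component of type $\zdinf$ exists if and only if $s\ge1$ and $2b+s\ge3$. In that case there are infinitely many up to shift.
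\end{corollary}

\begin{proof}
The conditions are necessary by Theorem \ref{thm:main}, since a symmetric arc contains a walk whose middle half-edge is special. Assume that they hold, and fix a boundary line $L$. Its stabilizer $\pi_L$ is infinite cyclic, and hence of infinite index in $\pi$.

Every involution $g\in\pi$ gives a symmetric arc $\{L,gL\}$. By Lemma \ref{lem:tree}(c), $g$ is the only element exchanging these two lines. So two involutions give the same arc only if they are conjugate under $\pi_L$. An involution inverts exactly one edge of $\widetilde\Gamma$, so its centralizer has order two. Its conjugacy class therefore splits into infinitely many $\pi_L$-orbits.
\end{proof}

\section{Examples}\label{sec:ex}

We first recover the theorem of \cite{AG}, and then return to Example \ref{ex:main}.

\begin{exmp}
Let $\Lambda$ be the cluster-tilted algebra of type $\widetilde A$ with parameters $x,y,x',y'$ in \cite[Theorem 1]{AG}. One side of the unoriented cycle of its quiver has $x$ oriented triangles and $y$ further arrows, and the other side has $x'$ and $y'$. Then $s=0$ and $b=x+x'+1$.

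The outer vertex of each triangle gives a boundary walk of length one, and each arrow outside the triangles gives one of length two. They form two boundary cycles, with $(m_B,d_B)=(x+y,x)$ and $(x'+y',x')$. For $x+x'>0$, parts (i), (iii) and (iv) of Theorem \ref{thm:main} give the components found in \cite{AG}. The special $\zainfinf$-component of that paper, and those containing its central homotopy strings, are the components given by arcs. The number in brackets in \cite{AG} records the degree in which a complex is placed, so it has the opposite sign to our shift.
\end{exmp}

\begin{exmp}
Let $\Lambda$ be as in Example \ref{ex:main}. The periodic walk with period $h_4h_1h_5\bar h_1$ is a symmetric band. It gives two families of tubes of rank two, and infinitely many families of tubes of rank one.

The walk $h_4$ is symmetric, and its complex is $P_{4^+}\oplus P_{4^-}$. Its successor is $h_4\cdot h_4h_1=h_1$, so the almost split triangles ending in $P_{4^+}$ and $P_{4^-}$ both have middle term $P_1$. The two successors belonging to $h_1$ are $h_1h_5h_2$ and the symmetric walk $\bar h_1h_4h_1$. So the triangle ending in $P_1$ has three middle terms. This is the branching row of a $\zdinf$-component. By Corollary \ref{cor:dinf}, there are infinitely many such components up to shift.

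Finally, the closed walk $h_1h_2h_3$ is not a power of the boundary loop $h_4h_1h_5h_2h_3$, so it defines an arc. In every closed walk of this arc, the numbers of occurrences of $h_4$ and of $h_5$ have the same parity. In a non-trivial symmetric walk, exactly one of them is odd. So the arc is asymmetric, and it gives a family of type $\zainfinf$.
\end{exmp}

\appendix
\section{Proof of Proposition \ref{prop:red}}\label{app}

We construct the functors locally, and then glue.

Let $P$ be a set, with a finite totally ordered subset $N(p)\subseteq P$ for each $p\in P$, such that $q\in N(p)$ if and only if $p\in N(q)$. An object of the category $\cM(P)$ is a family of finite dimensional spaces $(A_p)_{p\in P}$, almost all zero, with
\begin{itemize}
\item a flag indexed by $N(p)$ on each $A_p$;
\item mutually inverse isomorphisms $\gr_qA_p\cong\gr_pA_q$ for $q\in N(p)$, $q\ne p$;
\item an idempotent on $\gr_pA_p$ if $p\in N(p)$.
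\end{itemize}

By splitting the flags, every object is a direct sum of \emph{elementary} objects. For $p\ne q$, the object $K_{pq}=K_{qp}$ has one-dimensional spaces $A_p$ and $A_q$, concentrated in the graded pieces $q$ and $p$. For $p\in N(p)$ there are two one-dimensional objects $K_{pp}$, with idempotent $0$ or $1$. All of them have endomorphism ring $k$. The only non-zero morphism spaces between non-isomorphic ones are those from $K_{pq}$ to $K_{pq'}$ with $q>q'$ in $N(p)$, and these are $\Hom_k(A_p,A'_p)=k$.

So a linear functor from a Krull-Schmidt category to $\cM(P)$ is an epivalence if it sends the indecomposables bijectively to the elementary objects, and if
\begin{itemize}
\item[$(*)$] for $q>q'$ in $N(p)$, some morphism from the object over $K_{pq}$ to the object over $K_{pq'}$ is non-zero on $A_p$.
\end{itemize}

\begin{lemma}\label{lem:local}
There are epivalences to $\cM(P)$ from the following categories.
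\begin{enumerate}[(1)]
\item Bounded complexes $Z$ with a flag indexed by $\cH_i$ and with $dZ_{\le h}\subseteq Z_{<h}$. Here $P$ is the set of letters at the vertex $i$, with their neighbours, and $A_{(h,n)}=Z^n_h$ and $A_{(i,n)}=H^n(Z)$.
\item Spaces $U$ with two flags, indexed by $R$ and $R'$. Here $P=R\sqcup R'$, with $N(p)=R'$ for $p\in R$ and $N(p)=R$ for $p\in R'$, and $A_p=\gr_pU$.
\item Spaces $U$ with a flag indexed by $R$ and an idempotent $\epsilon$. Here $P=R=N(p)$ for all $p$, and $A_p=\gr_pU$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constructions below are functorial and additive. It therefore suffices to check on indecomposables that the flags are increasing and that the isomorphisms are well defined.

(1) The steps of the flag on $Z^n_h$ at $(g,n-1)$, at $(i,n)$ and at $(g,n+1)$ are the images of
\[
Z^n_{\le h}\cap dZ_{\le g},\qquad Z^n_{\le h}\cap\ker d,\qquad Z^n_{\le h}\cap d^{-1}Z_{\le g},
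\]
respectively. The step of $H^n(Z)$ at $(h,n)$ is the image of $Z^n_{\le h}\cap\ker d$. The isomorphisms are induced by $d$ and by passing to cohomology.

The objects are minimal complexes of projectives over a linearly oriented quiver of type $A$. So the indecomposables are the complexes $k\to k$ with generators at $(h,n)$ and $(g,n+1)$, where $g<h$, and the stalks $k$ at $(h,n)$. They are sent to $K_{(h,n),(g,n+1)}$ and $K_{(h,n),(i,n)}$.

For $(*)$ with $p=(h,n)$, map the generator at $p$ to the generator at $p$. If $q$ and $q'$ have the same degree, map the generator at $q$ to the one at $q'$. Otherwise map the generator at $q$, if there is one, to zero. For $p=(i,n)$, take the identity of $k$.

(2) Each flag induces a flag on the graded pieces of the other, and the two double gradings are canonically isomorphic. Two flags can be split simultaneously, so the indecomposables are one-dimensional. They give the $K_{pq}$, and the identity of $k$ gives $(*)$.

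(3) Put $\widehat F_q=F_q+\epsilon F_q$ and $\check F_q=F_q\cap\epsilon^{-1}F_q$. The step of $A_p$ at $q$ is the image of $F_p\cap\widehat F_q$ if $q<p$, and of $F_p\cap\check F_q$ if $q\ge p$. For $p<q$, the isomorphism $\gr_qA_p\to\gr_pA_q$ is induced by
\[\epsilon\colon F_p\cap\check F_q\to F_q\cap\widehat F_p.\]
The idempotent on $\gr_pA_p$ is induced by the action of $\epsilon$ on $\check F_p$.

The flag, the kernel of $\epsilon$ and the image of $\epsilon$ form a representation of a Dynkin quiver of type $A$ or $D$. By Gabriel's theorem, there are two kinds of indecomposables. The first is $k$, concentrated in the piece $p$, with $\epsilon=0$ or $1$. These give the two objects $K_{pp}$. The second is $k^2$ with $\epsilon=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, whose flag jumps to $k(1,1)$ at $p$ and to $k^2$ at some $q>p$. Here $\widehat F$ jumps from $0$ to $k^2$ at $p$, and $\check F$ does so at $q$. So we get $K_{pq}$.

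For $(*)$, take the identity of $k^2$ if $q>q'>p$ or $p>q>q'$, and take $\epsilon$ if $q>p>q'$. If $q'=p$, take the projection of $k^2$ onto the appropriate eigenspace of $\epsilon$. If $q=p$, take the inclusion of that eigenspace.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
Each step rests on the same remark. Suppose the objects of a category are families of local objects, together with gluing isomorphisms and idempotents on the associated spaces $A_p$. Replacing each local object by its image under Lemma \ref{lem:local} is then an epivalence. Indeed, objects and morphisms can be lifted locally, and the gluing conditions involve only the spaces $A_p$ and the maps between them, which lifting does not change.

By Section \ref{sub:flags}, a minimal complex is a family of objects of type (1), glued along the spaces $Z_h^n$. Put $U_x=A_{\bar x}$, whose flag is indexed by $N(\bar x)=R(x)$, and put $\epsilon_t=1$. The gluing data give the pairing in length one. The isomorphisms $\gr_yA_{\bar x}\cong\gr_{\bar x}A_y$ give the pairing in length two. Conversely, every object of $\cS_1^\circ$ is such a glued family. Null-homotopic maps between minimal complexes vanish on all $Z^n_h$ and on cohomology. So we obtain an epivalence $\T\to\cS_1^\circ$ satisfying (a).

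A system of level $r$ has one local object for each set $\{u,\bar u\}$ with $|u|=r$. It is of type (2) if $u\ne\bar u$, and of type (3) if $u=\bar u$. The associated spaces are the $U_{uy}$, glued by the pairing in length $r+1$. Lemma \ref{lem:local} puts a flag indexed by $R(\bar u)=R(\overline{uy})$ on $U_{uy}$. We take this as the flag belonging to the word $\overline{uy}$, transporting it by the pairing if $uy$ is not symmetric. The isomorphisms and idempotents of $\cM(P)$ then relate the pieces belonging to $\bar y\bar uy'$ and to its inverse $\bar y'uy$. They are exactly a pairing in length $r+2$. So the glued families are, up to equivalence, the systems of level $r+1$. This gives the epivalence $\cS_r\to\cS_{r+1}$.

Properties (b), (c) and (e) hold by construction. Property (d) holds because, in case (3), $\epsilon=1$ exactly when all summands are objects $K_{pp}$ with idempotent $1$.
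\end{proof}

\end{document}
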